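\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Ld}{\mathcal L_d}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sgn}{\operatorname{sign}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\begin{document}
\title{The Sobolev Inequality for the Stable Heat Semigroups:\\ Endpoint, Order of the Best Constant and Optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the fractional gradient of an arbitrary non-degenerate symmetric $\alpha$-stable law on $\R^d$, $d\ge2$, $\alpha\in(1,2)$, we prove the Sobolev inequality in the whole range $1\le p<d/(\alpha-1)$, with the optimal Lorentz target. We determine the best constant up to a factor depending only on $d$, and we show that optimizers always exist. The case $p=1$ rests on a Hardy--Littlewood--Sobolev inequality for integrable vector fields under a Fourier constraint which is merely measurable.
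\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview and main results}
The classical Sobolev inequality is strongest at $p=1$, where it expresses isoperimetry. This is also the one exponent at which it does not follow from the mapping properties of Riesz potentials. We study the same phenomenon for the gradients attached to stable laws.

Let $d\geq2$, $\alpha\in(1,2)$ and $s=\alpha-1$. Let $\nu_\alpha(du)=r^{-1-\alpha}dr\,\sigma(d\theta)$, $u=r\theta$, be a non-degenerate symmetric $\alpha$-stable L\'evy measure. This means that $\sigma$ is a finite symmetric measure on $\Sp$ which is not carried by a hyperplane. The associated law $\mu_\alpha$ has Fourier transform $e^{-\psi}$, where
\begin{align*}
\psi(\xi)=\sigma_\alpha(\xi)^\alpha=\int_{\R^d}\big(1-\cos\langle u;\xi\rangle\big)\nu_\alpha(du).
\end{align*}
The function $\sigma_\alpha$ is a norm. Let $\sigma_\alpha^*$ be the dual norm, $\mathring K_\alpha=\{\sigma_\alpha^*\le1\}$ its unit ball, and $\Ld$ the Lebesgue measure. The fractional gradient is
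\begin{align*}
D^sf(x)=\int_{\R^d}\big(f(x+u)-f(x)\big)\,u\,\nu_\alpha(du).
\end{align*}
Arras and Houdr\'e \cite[Theorem 1.1]{AH} proved that, for $1<p<d/s$ and $f\in\mathcal C_c^\infty(\R^d)$,
\begin{align}\label{eq:AH}
\|f\|_q\le C\|D^sf\|_p,\qquad q=\frac{pd}{d-ps}.
\end{align}
At $p=1$ they obtained an inequality for sets and a weak-type estimate. These do not give \eqref{eq:AH}, because fractional gradients lack a coarea formula \cite{CS}. They also raised the problem of computing the best constant in terms of the parameters.

Our first result includes the endpoint, improves the target space, and solves that problem up to a dimensional factor. With $f^*$ the non-increasing rearrangement of $|f|$, put
\begin{align*}
[f]_{q,p}=\|t^{1/q}f^*(t)\|_{L^p((0,\infty),dt/t)},\qquad \|f\|_{q,p}=(p/q)^{1/p}[f]_{q,p}.
\end{align*}
Then $\|f\|_q\le\|f\|_{q,p}$ for $p\le q$, with equality for indicator functions \cite[Chapter V, Section 3]{SW}.

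\begin{thm}\label{thm:main}
For each $d\ge2$ there are $c_d,C_d>0$, depending only on $d$, with the following property. Let $\alpha\in(1,2)$, $s=\alpha-1$, $1\le p<d/s$ and $q=pd/(d-ps)$. Let $\nu_\alpha$ be any non-degenerate symmetric $\alpha$-stable L\'evy measure on $\R^d$, and set
\begin{align*}
\Lambda=q^{1-1/p}\,\frac{q}{q-1}\,\Ld(\mathring K_\alpha)^{-s/d}.
\end{align*}
Then, the suprema being over $f\in\mathcal C_c^\infty(\R^d)\setminus\{0\}$,
\begin{align}\label{eq:main}
c_d\Lambda\le\sup_f\frac{\|f\|_q}{\|\sigma_\alpha^*(D^sf)\|_p}\le\sup_f\frac{\|f\|_{q,p}}{\|\sigma_\alpha^*(D^sf)\|_p}\le C_d\Lambda .
\end{align}
\end{thm}
\noindent
In particular, at $p=1$,
\begin{align*}
\Ld(\mathring K_\alpha)^{\frac{\alpha-1}{d}}\,\|f\|_{\frac{d}{d-\alpha+1},1}\le\frac{d\,C_d}{\alpha-1}\int_{\R^d}\sigma_\alpha^*\big(D^{\alpha-1}f\big)\,dx,
\end{align*}
and the order $1/(\alpha-1)$ is correct for every choice of $\sigma$. The second Lorentz index in \eqref{eq:main} cannot be lowered (Remark \ref{rem:lorentz}). The upper bound is proved in Section \ref{sec:sob} and the lower bound in Section \ref{sec:opt}.

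Next, consider optimizers. For $f\in L^q$, the distribution $D^sf$ is defined by $\langle D^sf;\phi\rangle=-\int fD^s\phi$. Let $X^{s,p}$ be the space of $f\in L^q$ such that $D^sf\in L^p$ if $p>1$, and such that $D^sf$ is a finite vector measure if $p=1$. In the latter case, $L^1$ norms of $D^sf$ mean total variations. For $p>1$, optimizers are found in \cite[Theorems 1.4 and 1.5]{AH} under an integrability condition on the logarithmic derivative of the density of $\mu_\alpha$. For $p\ne2$, it is also assumed there that $\nu_\alpha(B(x,r))\le cr^\gamma$ for $x\in\Sp$ and small $r$, with $\gamma>d+1-2\alpha$. Neither condition is needed.

\begin{thm}\label{thm:opt}
Let $d,\alpha,p,q,\nu_\alpha$ be as in Theorem \ref{thm:main}, and let $N$ be any norm on $\R^d$. Then
\begin{align*}
S=\inf\big\{\|N(D^sf)\|_p^p:\ f\in X^{s,p},\ \|f\|_q=1\big\}
\end{align*}
is positive and is attained. Up to translations and dilations, every minimizing sequence has a subsequence converging in $L^q$ to a minimizer.
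\end{thm}
\noindent
We do not find the exact value of $S$, its dependence on $d$, or the shape of the optimizers.

\subsection{Literature review on endpoint inequalities}
When $\sigma$ is uniform, $D^s$ is a multiple of the Riesz fractional gradient $\nabla I_{1-s}$, where $I_s=(-\Delta)^{-s/2}$. In that case \eqref{eq:AH} is due to Shieh and Spector \cite{SS} for $p>1$, and to Schikorra, Spector and Van Schaftingen \cite{SSV} for $p=1$. Spector \cite{Sp} obtained the target $L^{q,1}$, and Hu, Yang and Yuan \cite{HYY} recently extended this to general measures. These endpoint results use the fact that $D^sf$ is a true gradient, which fails for general $\sigma$. The exact constant is known for uniform $\sigma$ and $p=2$ \cite{Lieb}, while even the optimality of balls among sets is open for $p=1$ \cite{Ste}. Endpoint embeddings for fractional derivatives along the coordinate axes, which are close to the case of independent coordinates, were proved by Kolyada \cite{Ko}. Optimizers for the quadratic form of a stable generator are studied in \cite{PQR}.

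The closest general result is due to Stolyarov \cite{St1}, who extended it to anisotropic dilations in \cite{St2}. It states that $I_s$ maps $\mathcal W\cap L^1$ into $L^{d/(d-s),1}$ whenever $\mathcal W$ is a closed, translation and dilation invariant space of vector-valued tempered distributions containing no $a\otimes\delta_0$, $a\neq0$. This covers the constraints $\widehat F(\xi)\in\Omega(\xi/|\xi|)$ with $\Omega$ smooth and cancelling in the sense of \cite{RW,VS}.

For $F=D^sf$, the space $\Omega(\xi/|\xi|)$ is spanned by $\nabla\psi(\xi)$, and Stolyarov's theorem need not apply. For instance, let $d=2$ and let the atoms of $\sigma$ be dense. Then $\psi$ is smooth on no open set. A Schwartz field annihilating every $D^sf$ has Fourier transform tangent to the level curves of $\psi$, so it vanishes. Hence the fields $D^sf$ are dense in $\mathcal S'(\R^2;\R^2)$.

\subsection{Side results}
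Our method removes all regularity assumptions on $\Omega$.

\begin{thm}\label{thm:HLS}
Let $d\ge2$, $0<s<d$ and $q=d/(d-s)$. Let $\Omega$ be a Borel map from $\Sp$ to the linear subspaces of $\mathbb C^\ell$, and assume that no non-zero vector belongs to $\Omega(\zeta)$ for almost every $\zeta$. Then, for all $F\in L^1(\R^d;\mathbb C^\ell)$ with $\widehat F(\xi)\in\Omega(\xi/|\xi|)$ almost everywhere,
\begin{align*}
\|I_sF\|_{q,1}+\int_0^\infty r^s\|e^{r^2\Delta}F\|_{q,1}\frac{dr}{r}\le C(d,s,\Omega)\|F\|_1 .
\end{align*}
\end{thm}
\noindent
The assumption on $\Omega$ is necessary, as $F=a\varphi$ with $a\in\mathbb C^\ell$ and $\varphi\ge0$ shows. The argument also gives a short proof of the theorem of \cite{St1} (Remark \ref{rem:St}).

Several ideas are borrowed. Paying for cancellation with the loss of $L^1$ norm along a martingale or a semigroup comes from \cite{ASW,St1}. Spherical averages of a constraint are used for endpoint estimates in \cite{Ma,BVS}. Covering by balls of a well-chosen radius goes back to Gustin's boxing inequality \cite{Gu}. What is specific here is the radius chosen in Proposition \ref{prop:key}. It forces a fixed amount of cancellation under the mere pointwise decay \eqref{eq:M}, and it replaces the monotonicity formula, the compactness argument and the combinatorics of \cite{St1}.

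\subsection{Organization}
Section \ref{sec:prelim} normalizes the law and collects kernel estimates. Section \ref{sec:cancel} contains the covering argument and proves Theorem \ref{thm:HLS}. Section \ref{sec:sob} proves the Sobolev inequality. Section \ref{sec:opt} proves the lower bound in \eqref{eq:main} and Theorem \ref{thm:opt}.

\section{Notations and preliminaries}\label{sec:prelim}
We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $d$, and $A\asymp B$ when $A\lesssim B\lesssim A$. Primes on exponents denote conjugates, so that
\begin{align}\label{eq:exp}
1/q'=1/p'+s/d .
\end{align}
We set $\widehat f(\xi)=\int f(x)e^{-i\langle x;\xi\rangle}dx$ and $K_r=r^{-d}K(\cdot/r)$. The indicator of $B(0,r)$ divided by its volume is $\chi_r$, and $d\zeta$ is the uniform probability measure on $\Sp$. Note that $\{\zeta:|\langle\zeta;e\rangle|\le t\}$ has measure $\asymp t$ for $|e|=1$ and $0<t\le1$.

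We use three standard facts (see \cite{Gr,SW}). First, for $1\le p<q<\infty$,
\begin{align}\label{eq:dual}
[f]_{q,p}=\sup\Big\{\int|f|g:\ g\ge0,\ [g]_{q',p'}\le1\Big\}.
\end{align}
Indeed, one inequality follows from the Hardy--Littlewood and H\"older inequalities. For the other, take $g^*$ proportional to the non-increasing function $t^{p/q-1}(f^*)^{p-1}$. Second, with $u^{**}(t)=t^{-1}\int_0^tu^*$, Hardy's inequality reads
\begin{align}\label{eq:hardy}
\|t^{1/Q}u^{**}\|_{L^P(dt/t)}\le Q'[u]_{Q,P},\qquad 1<Q<\infty,\quad 1\le P\le\infty .
\end{align}
Third, the bound for truncated Hilbert transforms gives, for $1<p<\infty$, $y\in\R^d$ and $0<a<b$,
\begin{align}\label{eq:hilbert}
\Big\|\int_{a<|r|<b}f(\cdot-ry)\frac{dr}{r}\Big\|_p\lesssim pp'\|f\|_p .
\end{align}

Let $c_\alpha=\int_0^\infty(1-\cos r)r^{-1-\alpha}dr\asymp(2-\alpha)^{-1}$ and $\lambda=c_\alpha\sigma$. Then $\psi(\xi)=\int|\langle\theta;\xi\rangle|^\alpha\lambda(d\theta)$, and $D^s$ has symbol $i\nabla\psi$. By symmetry,
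\begin{align}\label{eq:dir}
D^sf=\alpha\int_{\Sp}\theta\,\partial_\theta^sf\,\lambda(d\theta),\qquad
\partial^s_\theta f(x)=b_s\int_0^\infty\frac{f(x+r\theta)-f(x-r\theta)}{r^{1+s}}dr,
\end{align}
where $b_s=(2\alpha c_\alpha)^{-1}\asymp1-s$. The symbol of $\partial_\theta^s$ is $i\sgn\langle\theta;\xi\rangle\,|\langle\theta;\xi\rangle|^s$. For $f\in\mathcal S(\R^d)$, we have $D^sf\in L^1\cap L^\infty$.

Let $T$ be an invertible matrix. Replace $\nu_\alpha$ by its image under $T$ and $f$ by $f\circ T^{-1}$. Then $\sigma_\alpha$ becomes $\sigma_\alpha\circ T^t$, $\mathring K_\alpha$ becomes $T\mathring K_\alpha$, and $D^sf$ becomes $T(D^sf)\circ T^{-1}$. All terms in \eqref{eq:main} are multiplied by $|\det T|^{-s/d}$. Theorem \ref{thm:opt} is also invariant, since $N$ is arbitrary. By John's theorem, we may and do assume that
\begin{align}\label{eq:john}
|\xi|\le\sigma_\alpha(\xi)\le\sqrt d\,|\xi| .
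\end{align}
Then $\sigma_\alpha^*\asymp|\cdot|$ and $\Lambda\asymp q^{1/p'}q'$. Moreover $\lambda(\Sp)\le\sum_j\psi(e_j)\le d^2$. Hence $\sigma(\Sp)\lesssim2-\alpha$ and
\begin{align}\label{eq:levy}
\int(1\wedge|u|^2)\,\nu_\alpha(du)\lesssim1 .
\end{align}

Let $k$ be the density of $\mu_\alpha$. The stable heat semigroup at time $r^\alpha$ is the convolution with $k_r$.

\begin{lem}\label{lem:kernel}
Under \eqref{eq:john}, the following hold.
\begin{enumerate}
\item[(i)] $k=w*\omega$, where $\omega$ is a probability measure and $w$ is a probability density with $w\ge c$ on $B(0,c)$, for some $c=c(d)>0$.
\item[(ii)] $W:=k+|\nabla k|\le\chi_{1/2}*\omega'$ for a positive measure $\omega'$ of mass $\lesssim1$.
\item[(iii)] $\|(-\Delta)^{s/2}\nabla k\|_1\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi_0(\xi)=\int_{|u|\le1}(1-\cos\langle u;\xi\rangle)\nu_\alpha(du)$. Define the probability laws $w$ and $\omega$ by $\widehat w=e^{-\psi_0}$ and $\widehat\omega=e^{\psi_0-\psi}$. By \eqref{eq:john} and \eqref{eq:levy}, $|\xi|-C\le\psi_0(\xi)\le d(1+|\xi|^2)$ and $|\nabla\psi_0(\xi)|\lesssim|\xi|$, and all higher derivatives of $\psi_0$ are $\lesssim1$. So $w$ lies in a bounded subset of $\mathcal S(\R^d)$ depending only on $d$, and $w(0)=(2\pi)^{-d}\int e^{-\psi_0}\gtrsim1$. This gives (i).

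Part (ii) follows from $w+|\nabla w|\lesssim(1+|\cdot|)^{-d-1}\lesssim\chi_{1/2}*(1+|\cdot|)^{-d-1}$. For (iii), the formula
\begin{align*}
(-\Delta)^{s/2}\phi=\frac{s/2}{\Gamma(1-s/2)}\int_0^\infty(\phi-e^{t\Delta}\phi)\,t^{-1-s/2}dt
\end{align*}
gives $\|(-\Delta)^{s/2}\phi\|_1\lesssim\|\phi\|_1+\|\Delta\phi\|_1$. Apply it to $\phi=\nabla w$.
\end{proof}

Let $f\in\mathcal S(\R^d)$ and $F=D^sf$. By Euler's identity $\langle\xi;\nabla\psi\rangle=\alpha\psi$, the scalar convolution $(\nabla k)_r*F=\sum_j(\partial_jk)_r*F_j$ has Fourier transform $-\alpha r\psi e^{-r^\alpha\psi}\widehat f$. Integrating in $r$ gives, pointwise,
\begin{align}
f-k_R*f&=-\int_0^Rr^s(\nabla k)_r*F\,\frac{dr}r,\label{eq:rep1}\\
f&=-2\int_0^\infty r^s(\nabla k)_r*k_r*F\,\frac{dr}r.\label{eq:rep2}
\end{align}

The next lemma lets us pass from smooth functions to $X^{s,p}$.

\begin{lem}\label{lem:approx}
Let $1\le p<d/s$, let $N$ be a norm on $\R^d$, and for $\varphi\in\mathcal C_c^\infty(\R^d)$ put
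\begin{align*}
T_\varphi f(x)=\int f(x+u)\big(\varphi(x+u)-\varphi(x)\big)u\,\nu_\alpha(du).
\end{align*}
\begin{enumerate}
\item[(i)] $T_\varphi$ is bounded from $L^q$ to $L^p$, and $D^s(\varphi f)=\varphi D^sf+T_\varphi f$ for $f\in X^{s,p}$.
\item[(ii)] If $(f_n)$ is bounded in $L^q$ and tends to $0$ in $L^p_{\rm loc}$, then $\|T_\varphi f_n\|_p\to0$.
\item[(iii)] For $f\in X^{s,p}$ there are $f_n\in\mathcal C^\infty_c(\R^d)$ with $f_n\to f$ in $L^q$ and $\|N(D^sf_n)\|_p\to\|N(D^sf)\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
By the inequalities of Minkowski and H\"older,
\begin{align}\label{eq:comm}
\|T_\varphi f\|_p\le\int\big\|(\varphi-\varphi(\cdot-u))f\big\|_p|u|\,\nu_\alpha(du)\le A(\varphi)\|f\|_q,
\end{align}
where $A(\varphi)=\int\|\varphi-\varphi(\cdot-u)\|_{d/s}|u|\,\nu_\alpha(du)<\infty$. The product rule is immediate for test functions. It extends by duality, since $\int fT_\varphi\phi=\int\phi T_\varphi f$ by the symmetry of $\nu_\alpha$. Part (ii) follows from dominated convergence in \eqref{eq:comm}.

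For (iii), take $\varphi^R=\varphi(\cdot/R)$ with $0\le\varphi\le1$ and $\varphi=1$ near $0$. By scaling, $A(\varphi^R)=A(\varphi)$. For $f\in\mathcal C_c$, \eqref{eq:comm} gives $\|T_{\varphi^R}f\|_p=O(R^{-s})$. By density, $\|T_{\varphi^R}f\|_p\to0$ for all $f\in L^q$. Mollifying $\varphi^Rf$ yields $f_n\to f$ in $L^q$ with $\limsup\|N(D^sf_n)\|_p\le\|N(D^sf)\|_p$. Lower semicontinuity gives the reverse inequality.
\end{proof}

\section{Fields under a measurable Fourier constraint}\label{sec:cancel}
In this section, $s$ is a free parameter. The kernel $k$ is either the density above or the heat kernel, for which $\widehat k=e^{-|\xi|^2}$ and $\alpha=2$. The heat kernel clearly satisfies Lemma \ref{lem:kernel}(i) and (ii).

Let $\Pi(\zeta)$, $\zeta\in\Sp$, be a Borel family of orthogonal projections of $\mathbb C^\ell$ such that
\begin{align}\label{eq:delta}
\overline\Pi:=\int_{\Sp}\Pi(\zeta)\,d\zeta\ge\delta I\qquad\text{for some }\delta\in(0,1].
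\end{align}
Call $G\in L^1(\R^d;\mathbb C^\ell)$ \emph{admissible} if $\Pi(\xi/|\xi|)\widehat G(\xi)=0$ almost everywhere. Define the continuous matrix-valued function
\begin{align*}
M(x)=\overline\Pi^{-1}\int_{\Sp}\frac{\Pi(\zeta)}{(1+i\langle x;\zeta\rangle)^2}\,d\zeta .
\end{align*}
In operator norm,
\begin{align}\label{eq:M}
|M(x)-I|\le2\delta^{-1}|x|,\qquad|M(x)|\le\delta^{-1}\int_{\Sp}\frac{d\zeta}{1+\langle x;\zeta\rangle^2}\lesssim\frac{1}{\delta(1+|x|)} .
\end{align}
Since $(1+i\tau)^{-2}=\int_0^\infty te^{-t}e^{-it\tau}dt$, Fubini's theorem shows that, for $G$ admissible, $x\in\R^d$ and $L>0$,
\begin{align}\label{eq:annih}
\int M\Big(\frac{y-x}L\Big)G(y)\,dy=\overline\Pi^{-1}\int_{\Sp}\int_0^\infty te^{-t+it\langle x;\zeta\rangle/L}\,\Pi(\zeta)\widehat G(t\zeta/L)\,dt\,d\zeta=0 .
\end{align}

Thus an admissible field must cancel on any ball outside of which its mass grows slowly.

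\begin{lem}\label{lem:cancel}
There is $\kappa_0=\kappa_0(d,\delta)\in(0,1/2]$ with the following property. Let $0<\kappa\le\kappa_0$, let $G$ be admissible and let $\mu=|G|\,dx$. If the ball $B=B(x,\rho)$ satisfies $\mu(B(x,t\rho))\le t^\kappa\mu(B)$ for all $t\ge1$, then $|\int_BG|\le\mu(B)/2$.
\end{lem}

\begin{proof}
We may assume that $B=B(0,1)$ and $\mu(B)=1$. By \eqref{eq:annih} with $L=8/\delta$,
\begin{align*}
\int_BG=\int_B\big(I-M(y/L)\big)G(y)\,dy-\int_{B^c}M(y/L)G(y)\,dy .
\end{align*}
By \eqref{eq:M}, the first term has norm at most $1/4$. The second has norm at most $C(d)\delta^{-2}$ times
\begin{align*}
\int_{B^c}\frac{\mu(dy)}{|y|}=\int_1^\infty\mu\big(B(0,t)\setminus B\big)\frac{dt}{t^2}\le\int_1^\infty\frac{t^\kappa-1}{t^2}\,dt=\frac{\kappa}{1-\kappa}.
\end{align*}
So it is at most $1/4$ when $\kappa_0$ is a small multiple of $\delta^2$.
\end{proof}

Fix $0<\kappa\le\kappa_0$ and $0<s\le d-\kappa$. For $g\ge0$, $R>0$ and $1\le p<\infty$, put
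\begin{align*}
\beta=\frac{d-\kappa/2}{s}>1,\qquad H_g(R)=R^s\big\|(\chi_{2R}*g^\beta)^{1/\beta}\big\|_{p'} .
\end{align*}

\begin{prop}\label{prop:key}
Let $F\in L^1\cap L^p$ be admissible and let $m(r)=\|k_r*F\|_p^p$. There is $L=L(d)>1$ such that, for all $r>0$ and $g\ge0$,
\begin{align}\label{eq:key}
r^s\int g\,\big(W_r*|k_r*F|\big)\,dx\lesssim\sum_{j\ge1}e^{-j\kappa/2}\big(m(r)-m(Le^{j\beta}r)\big)^{1/p}H_g(e^{j\beta}r).
\end{align}
\end{prop}

\begin{proof}
Let $G=k_r*F$, which is admissible, and let $\mu=|G|\,dx$. The function $H_g$ does not change when $g$ is translated. By Lemma \ref{lem:kernel}(ii), it therefore suffices to bound $r^s\int\chi_{r/2}*g\,d\mu$ by the right-hand side of \eqref{eq:key}.

For bounded $v\ge0$, let $\df(v)=\int v|G|-|\int vG|$, and write $\df(E)=\df(\mathbf 1_E)$. This functional is non-negative, positively homogeneous and superadditive. Hence it is also monotone.

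\textbf{Step 1: choice of the radius.} For each $x$, the function $\rho\mapsto\rho^{-\kappa}\mu(B(x,\rho))$ is continuous and vanishes at infinity. Let $\rho(x)$ be its smallest maximizer on $[r,\infty)$, and let $B_x=B(x,\rho(x))$. The sets $\{x:\rho(x)\le R\}$ are closed, so $\rho$ is Borel. By maximality and Lemma \ref{lem:cancel},
\begin{align}\label{eq:three}
\mu(5B_x)\le5\mu(B_x),\qquad\mu(B(x,r))\le\Big(\frac r{\rho(x)}\Big)^\kappa\mu(B_x),\qquad\mu(B_x)\le2\df(B_x).
\end{align}
The sets $E_j=\{x:e^{(j-1)\beta}r\le\rho(x)<e^{j\beta}r\}$, $j\ge1$, form a partition of $\R^d$.

\textbf{Step 2: covering.} Fix $j$ and set $R=e^{j\beta}r$. For $z\in\R^d$, let $E=E_j\cap B(z,R)$ and $\mathcal D(z)=\df(B(z,2R))$. For $x\in E$ we have $B_x\subset B(z,2R)$. By Vitali's lemma, there are disjoint balls $B_{x_i}$, $x_i\in E$, such that the $5B_{x_i}$ cover $E$. So \eqref{eq:three} and superadditivity give
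\begin{align*}
\mu(E)\le10\,\mathcal D(z),\qquad\mu(B(x,r))\le2e^{-(j-1)\beta\kappa}\,\mathcal D(z)\quad(x\in E).
\end{align*}
If $B(y,r/2)$ contains a point $x\in E$, then $B(y,r/2)\subset B(x,r)$ and $y\in B(z,2R)$. Hence, by Fubini's theorem,
\begin{align*}
\int_E\chi_{r/2}*g^\beta\,d\mu\lesssim r^{-d}\int g(y)^\beta\mu\big(E\cap B(y,r/2)\big)\,dy\lesssim e^{j\beta d-(j-1)\beta\kappa}\,\mathcal D(z)\,(\chi_{2R}*g^\beta)(z).
\end{align*}
Now $r^s=R^se^{-j(d-\kappa/2)}$. The inequalities of Jensen and H\"older yield
\begin{align*}
r^s\int_E\chi_{r/2}*g\,d\mu\le r^s\mu(E)^{1-1/\beta}\Big(\int_E\chi_{r/2}*g^\beta\,d\mu\Big)^{1/\beta}\lesssim e^{-j\kappa/2}\,\mathcal D(z)\,R^s(\chi_{2R}*g^\beta)(z)^{1/\beta}.
\end{align*}
Integrating in $z$ and dividing by the volume of $B(0,R)$, we get
\begin{align}\label{eq:Ej}
r^s\int_{E_j}\chi_{r/2}*g\,d\mu\lesssim e^{-j\kappa/2}\,\|R^{-d}\mathcal D\|_p\,H_g(R).
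\end{align}

\textbf{Step 3: loss of norm.} Let $w,c$ be as in Lemma \ref{lem:kernel}(i) and let $\tau=2R/c$. Then $w_\tau\gtrsim R^{-d}$ on $B(0,2R)$. By monotonicity,
\begin{align*}
R^{-d}\mathcal D(z)\lesssim\df\big(w_\tau(z-\cdot)\big)=(w_\tau*|G|)(z)-|(w_\tau*G)(z)| .
\end{align*}
Since $(a-b)^p\le a^p-b^p$ for $a\ge b\ge0$, Young's inequality and $k=w*\omega$ give
\begin{align*}
\|R^{-d}\mathcal D\|_p\lesssim\big(\|G\|_p^p-\|w_\tau*G\|_p^p\big)^{1/p}\le\big(\|G\|_p^p-\|k_\tau*G\|_p^p\big)^{1/p}.
\end{align*}
By the semigroup property, $m$ is non-increasing and $\|k_\tau*G\|_p^p=m((\tau^\alpha+r^\alpha)^{1/\alpha})\ge m(LR)$, with $L=1+2/c$. Insert this in \eqref{eq:Ej} and sum over $j$.
\end{proof}

The differences in \eqref{eq:key} telescope. For $A>1$, we have $\int_a^b(m(r)-m(Ar))\,dr/r\le\int_a^{Aa}m(r)\,dr/r$, and therefore
\begin{align}\label{eq:tele}
\int_0^\infty\big(m(r)-m(Ar)\big)\frac{dr}r\le\|F\|_p^p\log A .
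\end{align}
It remains to control $H_g$.

\begin{lem}\label{lem:H}
Let $1/p'\le\kappa s/(4d^2)$ and let $q$ be given by \eqref{eq:exp}. Then $\|H_g\|_{L^{p'}(dR/R)}\lesssim\kappa^{-1}[g]_{q',p'}$.
\end{lem}

\begin{proof}
Put $u=g^\beta$, $P=p'/\beta$, $Q=q'/\beta$ and $a=s\beta=d-\kappa/2$. Since $\beta\le d/s$,
\begin{align*}
\frac1P\le\frac\kappa{4d},\qquad\frac1Q=\frac1P+\frac ad\le1-\frac\kappa{4d}.
\end{align*}
Let $t=R^d$, and split $u=(u-u^*(t))_++\min(u,u^*(t))$. The first part has $L^1$ norm at most $tu^{**}(t)$. The second has $L^P$ norm at most $t^{1/P}u^*(t)+(\int_t^\infty(u^*)^P)^{1/P}$, the last term being absent if $P=\infty$. By Young's inequality,
\begin{align*}
H_g(R)^\beta=R^a\|\chi_{2R}*u\|_P\lesssim t^{1/Q}u^{**}(t)+t^{a/d}\Big(\int_t^\infty(u^*)^P\Big)^{1/P}.
\end{align*}
Take norms in $L^P(dt/t)$. By \eqref{eq:hardy}, the first term contributes at most $(4d/\kappa)[u]_{Q,P}$. By Fubini's theorem, the second contributes $(d/(aP))^{1/P}[u]_{Q,P}\le2[u]_{Q,P}$. Finally $[u]_{Q,P}=[g]_{q',p'}^\beta$ and $\beta>1$.
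\end{proof}

\noindent
\textit{Proof of Theorem \ref{thm:HLS}.}
Let $\Pi(\zeta)$ be the orthogonal projection onto $\Omega(\zeta)^\perp$. Since $\langle\overline\Pi a;a\rangle=\int|\Pi(\zeta)a|^2d\zeta>0$ for $a\ne0$, condition \eqref{eq:delta} holds. Take $p=1$, $\kappa=\min(\kappa_0,d-s)$ and $k$ the heat kernel. Then $|e^{2r^2\Delta}F|\le W_r*|k_r*F|$. By \eqref{eq:dual}, Proposition \ref{prop:key} and Lemma \ref{lem:H},
\begin{align*}
r^s[e^{2r^2\Delta}F]_{q,1}\lesssim\kappa^{-1}\sum_{j\ge1}e^{-j\kappa/2}\big(m(r)-m(Le^{j\beta}r)\big).
\end{align*}
Integrating against $dr/r$ and using \eqref{eq:tele} bounds the integral in the theorem. The bound on $I_sF=\frac2{\Gamma(s/2)}\int_0^\infty r^se^{r^2\Delta}F\,dr/r$ follows, because $[\,\cdot\,]_{q,1}$ is a norm by \eqref{eq:dual}.\hfill$\qed$

\begin{rem}\label{rem:St}
The constraint was used only through \eqref{eq:M} and \eqref{eq:annih}. Let $\mathcal W$ be a closed, translation and dilation invariant space of tempered distributions containing no $a\otimes\delta_0$, $a\ne0$. By the Hahn--Banach theorem, there is a Schwartz matrix function $M$ with $M(0)=I$ whose rows annihilate $\mathcal W$. The proof above then applies to $F\in\mathcal W\cap L^1$.
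\end{rem}

\section{Sobolev embeddings}\label{sec:sob}
We return to $s=\alpha-1$ and to the normalization \eqref{eq:john}. First we check that fractional gradients satisfy a constraint with a uniform $\delta$.

\begin{lem}\label{lem:adm}
Let $\Pi(\zeta)$ be the orthogonal projection of $\mathbb C^d$ onto $\nabla\psi(\zeta)^\perp$. Then \eqref{eq:delta} holds with $\delta=\delta(d)$, and $D^sf$ is admissible for all $f\in\mathcal S(\R^d)$.
\end{lem}

\begin{proof}
Admissibility is clear from the symbol of $D^s$. For $\zeta\in\Sp$, we have $\langle\zeta;\nabla\psi(\zeta)\rangle=\alpha\psi(\zeta)\ge\alpha$ and $|\nabla\psi(\zeta)|\le\alpha d^2$. So $n=\nabla\psi(\zeta)/|\nabla\psi(\zeta)|$ satisfies $\langle\zeta;n\rangle\ge d^{-2}$. The matrix $\overline\Pi$ is real and symmetric, so it is enough to test it on real unit vectors $a$. For these,
\begin{align*}
|\Pi(\zeta)a|=\big|n-\langle n;a\rangle a\big|\ge\langle\zeta;n\rangle-|\langle\zeta;a\rangle|\ge\frac1{2d^2}
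\end{align*}
whenever $|\langle\zeta;a\rangle|\le1/(2d^2)$. As $d\ge2$, this set of $\zeta$ has measure $\gtrsim1$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{thm:main}: upper bound.}
Let $f\in\mathcal C_c^\infty(\R^d)$ and $F=D^sf$. We must show that $\|f\|_{q,p}\lesssim q^{1/p'}q'\|F\|_p$. Let $\kappa=\kappa_0(d,\delta(d))$, which depends only on $d$. Note that $s<d-\kappa$.

\textbf{Case 1: $1/p'\le\kappa s/(4d^2)$.} This case contains $p=1$. Let $g\ge0$. By \eqref{eq:rep2}, Proposition \ref{prop:key}, H\"older's inequality in $r$, \eqref{eq:tele} and Lemma \ref{lem:H},
\begin{align*}
\int|f|g\lesssim\sum_{j\ge1}e^{-j\kappa/2}(j\beta+\log L)^{1/p}\,\|F\|_p\,\|H_g\|_{L^{p'}(dR/R)}\lesssim\beta\,\|F\|_p\,[g]_{q',p'} .
\end{align*}
By \eqref{eq:exp}, $1/q'\le2s$ in this case, so $\beta\le d/s\le2dq'$. Now \eqref{eq:dual} gives $\|f\|_{q,p}\le[f]_{q,p}\lesssim q'\|F\|_p$.

\textbf{Case 2: $1/p'>\kappa s/(4d^2)$.} Now $p>1$, and $p'\lesssim q'$ by \eqref{eq:exp}. We use the method of rotations, as in \cite{AH}, and keep track of the constants. Let $u=(-\Delta)^{s/2}f$ and $K=(-\Delta)^{s/2}\nabla k$. The kernel $K$ is odd. By the Fourier computation leading to \eqref{eq:rep1}, $-u(x)$ is the limit, as $a\to0$ and $b\to\infty$, of
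\begin{align*}
\int_a^bK_r*F(x)\,\frac{dr}r=\frac12\int\Big\langle K(y);\int_{a<|r|<b}F(x-ry)\frac{dr}r\Big\rangle\,dy .
\end{align*}
Lemma \ref{lem:kernel}(iii), \eqref{eq:hilbert} and Fatou's lemma give $\|u\|_p\lesssim pp'\|F\|_p$.

Next, $f=I_su$. Let $u^\star$ be the symmetric decreasing rearrangement of $|u|$. By \eqref{eq:dual} and the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, $[f]_{q,p}\le[I_su^\star]_{q,p}$. Since $I_su^\star$ is radially non-increasing,
\begin{align*}
[I_su^\star]_{q,p}=\Ld(B(0,1))^{-s/d}\,\big\||x|^{-s}I_su^\star\big\|_p .
\end{align*}
Herbst's inequality \cite{He} states that, for $1<p<d/s$,
\begin{align*}
\big\||x|^{-s}I_sv\big\|_p\le2^{-s}\,\frac{\Gamma(\frac d{2q})\,\Gamma(\frac d{2p'})}{\Gamma(\frac d{2p})\,\Gamma(\frac d{2q'})}\,\|v\|_p .
\end{align*}
As $\Gamma(x)\asymp1/x$ on $(0,d/2]$, this constant is $\asymp qp'/(pq')$. Altogether,
\begin{align*}
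\|f\|_{q,p}\lesssim\Big(\frac pq\Big)^{1/p}\,\frac{qp'}{pq'}\,pp'\,\|F\|_p\lesssim q^{1/p'}\frac{(p')^2}{q'}\|F\|_p\lesssim q^{1/p'}q'\|F\|_p .\tag*{$\qed$}
\end{align*}

By Lemma \ref{lem:approx}(iii) and Fatou's lemma, the inequality extends to $X^{s,p}$.

\begin{rem}\label{rem:lorentz}
The space $L^{q,p}$ cannot be replaced by $L^{q,r}$ with $r<p$. Fix $\varphi\in\mathcal C_c^\infty(\R^d)\setminus\{0\}$ and let $f=\sum_{j=1}^n2^{-jd/q}\varphi(2^{-j}(\cdot-x_j))$. If the $x_j$ are far enough apart, then $\|D^sf\|_p\le2n^{1/p}\|D^s\varphi\|_p$, while $[f]_{q,r}\ge cn^{1/r}$ with $c>0$ independent of $n$.
\end{rem}

\section{Optimal fractional Sobolev embeddings}\label{sec:opt}
\textit{Proof of Theorem \ref{thm:main}: lower bound.}
By Lemma \ref{lem:approx}(iii), it suffices to find a non-zero $f\in X^{s,p}$ with $\|f\|_q\gtrsim q^{1/p'}q'\|D^sf\|_p$.

\textbf{Case 1: $q\ge2$.} Let $f(x)=\log_+(1/|x|)$. Then $\|f\|_q=d^{-1}\big(\Ld(B(0,1))\Gamma(q+1)\big)^{1/q}\gtrsim q$. Moreover,
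\begin{align*}
|f(x+r\theta)-f(x-r\theta)|\le\log\frac{|x|+r}{\big||x|-r\big|},\qquad b_s\int_0^\infty\log\frac{1+r}{|1-r|}\,\frac{dr}{r^{1+s}}\lesssim1 .
\end{align*}
Hence $|\partial_\theta^sf(x)|\lesssim|x|^{-s}$. Since $d-sp=dp/q$, the norm of $\partial^s_\theta f$ in $L^p(B(0,2))$ is $\lesssim q^{1/p}$.

For $|x|\ge2$, write $x=y+t\theta$ with $y\perp\theta$. The function $f$ is supported in the unit ball, and its integral on any line is at most $2$. So $|\partial_\theta^sf(x)|\lesssim(1+|t|)^{-1-s}\mathbf 1_{\{|y|\le1\}}$. This has $L^p$ norm $\lesssim1$, because $p(1+s)-1\ge1/q'\ge1/2$.

These bounds hold with absolute values inside the integral defining $\partial_\theta^s$. By Fubini's theorem, \eqref{eq:dir} therefore gives the distribution $D^sf$, and $\|D^sf\|_p\lesssim q^{1/p}$. As $q'\le2$, this case is settled.

\textbf{Case 2: $q<2$.} Here $q^{1/p'}\le2$, and we need a ratio $\gtrsim q'$. We use a function that varies essentially in one direction. Let $\varepsilon=e^{-2q'}$. By \eqref{eq:exp},
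\begin{align}\label{eq:eps}
\varepsilon^{-s}\le e^{2d},\qquad\varepsilon^{-1/p'}\le e^2 .
\end{align}
The average of $\lambda\{\theta:|\langle\theta;e\rangle|<\varepsilon^2\}$ over $e\in\Sp$ is $\lesssim\varepsilon^2$. After a rotation, we may thus assume that
\begin{align}\label{eq:bad}
\lambda\{\theta:|\theta_1|<\varepsilon^2\}\lesssim\varepsilon^2 .
\end{align}
Fix an even $\phi\in\mathcal C_c^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Define real Schwartz functions $h,g$ on $\R$ by
\begin{align*}
\widehat h(t)=\phi(\varepsilon t)-\phi(t),\qquad\widehat g(t)=-i\sgn(t)|t|^{-s}\,\widehat h(t).
\end{align*}
Then $\widehat h\ge0$ is supported in $\{1\le|t|\le2/\varepsilon\}$ and equals $1$ on $\{2\le|t|\le1/\varepsilon\}$. By \eqref{eq:eps}, $\|h\|_p\lesssim1$. Also $\|g\|_\infty\le\|\widehat g\|_1$ and $\|g\|_1\lesssim\|\widehat g\|_2+\|\widehat g\,'\|_2$, so $\|g\|_p\lesssim1/\varepsilon$. By H\"older's inequality and Parseval's identity,
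\begin{align*}
\|g\|_q\gtrsim\int g(x)\sgn(x)e^{-|x|}dx=\frac1\pi\int\frac{|t|^{1-s}}{1+t^2}\,\widehat h(t)\,dt\gtrsim\varepsilon^s\log\frac1{2\varepsilon}\gtrsim q' .
\end{align*}

Fix a real non-zero $\eta\in\mathcal S(\R^{d-1})$ with spectrum in the unit ball. Writing $x=(x_1,x')$, set
\begin{align*}
f(x)=g(x_1)\,\eta(x'/L),\qquad L=2C_0^2\varepsilon^{-2}.
\end{align*}
Here $C_0=C_0(d)\ge1$ is a constant in the following two Bernstein inequalities:
\begin{itemize}
\item $\|\partial_ev\|_p\le C_0\rho\|v\|_p$ if $|e|\le1$ and $v$ has spectrum in the ball of radius $\rho$;
\item $\|\partial^{-1}v\|_p\le C_0\|v\|_p$ if $v\in\mathcal S(\R)$ has spectrum outside $(-1,1)$.
\end{itemize}
The second holds because $1/(it)$ coincides, for $|t|\ge1$, with the Fourier transform of an integrable function.

Suppose first that $|\theta_1|\ge\varepsilon^2$. On the spectrum of $f$, the ratio $z=\langle\theta';\xi'\rangle/(\theta_1\xi_1)$ satisfies $|z|\le1/2$, and the symbol of $\partial_\theta^s$ is $i\sgn(\theta_1\xi_1)|\theta_1\xi_1|^s(1+z)^s$. Expanding $(1+z)^s$,
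\begin{align*}
\partial_\theta^sf(x)=\sgn(\theta_1)|\theta_1|^s\sum_{n\ge0}\binom sn\theta_1^{-n}\,(\partial^{-n}h)(x_1)\,\big(\partial_{\theta'}^n[\eta(\cdot/L)]\big)(x').
\end{align*}
The $n$-th term has $L^p$ norm at most $2^{-n}\|h\|_p\|\eta(\cdot/L)\|_p$. So $\|\partial^s_\theta f\|_p\lesssim L^{(d-1)/p}$.

Suppose now that $|\theta_1|<\varepsilon^2$. Bernstein's inequality gives $\|\partial_\theta f\|_p\lesssim\|f\|_p$. Hence the part $r\le1$ of the integral defining $\partial_\theta^sf$ has norm $\lesssim\|f\|_p$. The part $r>1$ has norm $\lesssim s^{-1}\|f\|_p$. If $p>1$, it also has norm $\lesssim p'\|f\|_p$, by \eqref{eq:hilbert} and $r^{-s}=\int_r^\infty sR^{-1-s}dR$. Since $\min(1/s,p')\le2q'$ by \eqref{eq:exp},
\begin{align*}
\|\partial_\theta^sf\|_p\lesssim q'\|f\|_p\lesssim q'\varepsilon^{-1}L^{(d-1)/p}.
\end{align*}

By \eqref{eq:dir} and \eqref{eq:bad}, we obtain $\|D^sf\|_p\lesssim(1+q'\varepsilon)L^{(d-1)/p}\lesssim L^{(d-1)/p}$. On the other hand, $\|f\|_q\gtrsim q'L^{(d-1)/q}$. The ratio is $\gtrsim q'L^{-(d-1)s/d}$, which is $\gtrsim q'$ by \eqref{eq:eps}.\hfill$\qed$

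\bigskip
We finish with the optimizers. The first step below uses the weak-type argument of Ledoux \cite{Le}, and the last one follows Lions \cite{Li}. From now on, constants may depend on all the parameters.

\bigskip\noindent
\textit{Proof of Theorem \ref{thm:opt}.}
By Theorem \ref{thm:main} and Lemma \ref{lem:approx}(iii), $S>0$. By the same lemma, it suffices to treat a minimizing sequence $(f_n)$ in $\mathcal C_c^\infty(\R^d)$, with $\|f_n\|_q=1$. From \eqref{eq:rep1} and $\nabla k\in L^1$,
\begin{align}\label{eq:pp}
\|f_n-k_r*f_n\|_p\le Cr^s,\qquad r>0 .
\end{align}

\textbf{Step 1: a non-zero limit.} Let $b_n=\sup_{r>0}r^{d/q}\|k_r*f_n\|_\infty$, which is finite by H\"older's inequality. Given $t>0$, choose $r$ with $b_nr^{-d/q}=t$. Since $spq/d=q-p$, \eqref{eq:pp} gives
\begin{align*}
\Ld\{|f_n|>2t\}\le t^{-p}\|f_n-k_r*f_n\|_p^p\le Cb_n^{q-p}t^{-q}.
\end{align*}
Therefore, by Theorem \ref{thm:main},
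\begin{align*}
1=\|f_n\|_q^q\le[f_n]_{q,\infty}^{q-p}\,[f_n]_{q,p}^p\le Cb_n^{(q-p)^2/q}.
\end{align*}
So $\inf_nb_n>0$. The maps $f\mapsto r^{d/q}f(x_0+r\,\cdot)$ preserve both norms in the problem, so we may assume that $|\int kf_n|\ge c>0$. Along a subsequence, $f_n\rightharpoonup f$ in $L^q$, and $f\ne0$ because $k\in L^{q'}$. Also $D^sf_n\to D^sf$ weakly if $p>1$, and weakly-$*$ as measures if $p=1$. Thus $f\in X^{s,p}$.

For each $r$, $k_r*f_n\to k_r*f$ pointwise and boundedly. Together with \eqref{eq:pp}, this shows that $(f_n)$ is Cauchy in $L^p_{\rm loc}$. Hence $f_n\to f$ in $L^p_{\rm loc}$ and, along a subsequence, almost everywhere.

\textbf{Step 2: the measure $\rho_0=N(D^sf)^p$ has no atoms.} This is clear if $p>1$. If $p=1$, apply \eqref{eq:annih} to $D^sf_n$. Since $M$ is continuous and vanishes at infinity, we get $\int M((y-x)/L)\,D^sf(dy)=0$ in the limit. Letting $L\to0$ gives $D^sf(\{x\})=0$.

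\textbf{Step 3: compactness.} Let $Y=\R^d\cup\{\infty\}$ be the one-point compactification. Along a subsequence, $N(D^sf_n)^p\,dx\to\rho$ and $|f_n-f|^q\,dx\to\tau$, weakly-$*$ as measures on $Y$. Then $\rho(Y)=S$, and $\rho\ge\rho_0$ by lower semicontinuity. With $a=\|f\|_q^q\in(0,1]$, the Br\'ezis--Lieb lemma \cite[Theorem 1.9]{LL} gives $\tau(Y)=1-a$.

Let $\varphi$ be the sum of a constant and a function in $\mathcal C_c^\infty(\R^d)$. Apply the definition of $S$ to $\varphi(f_n-f)$. By Lemma \ref{lem:approx}(i) and (ii), we obtain in the limit
\begin{align*}
S^{1/p}\|\varphi\|_{L^q(\tau)}\le\|\varphi\|_{L^p(\rho)}+\|\varphi\|_{L^p(\rho_0)} .
\end{align*}
Such functions $\varphi$ are dense in $\mathcal C(Y)$. So, for every Borel set $E\subset Y$,
\begin{align}\label{eq:rh}
S^{1/p}\tau(E)^{1/q}\le\rho(E)^{1/p}+\rho_0(E)^{1/p}\le2\rho(E)^{1/p}.
\end{align}
Let $J$ be the countable set of atoms of $\rho$. Its complement splits into $n$ sets of $\rho$-measure at most $S/n$. By \eqref{eq:rh}, $\tau(J^c)\le2^qn^{1-q/p}$ for all $n$, so $\tau(J^c)=0$. By \eqref{eq:rh} and Step 2, $S\tau(\{x\})^{p/q}\le\rho(\{x\})$ for $x\in J$. Therefore,
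\begin{align*}
S\ge\rho_0(\R^d)+\sum_{x\in J}\rho(\{x\})\ge S\Big(a^{p/q}+\sum_{x\in J}\tau(\{x\})^{p/q}\Big)\ge S\big(a^{p/q}+(1-a)^{p/q}\big).
\end{align*}
Since $p<q$ and $a>0$, this forces $a=1$. Hence $\tau=0$, so that $f_n\to f$ in $L^q$. Finally $\rho_0(\R^d)\le S$, and $f$ is a minimizer.\hfill$\qed$

\begin{thebibliography}{99}
\bibitem{AH} B.~Arras and C.~Houdr\'e. Around the Sobolev inequalities for the stable heat semigroups. arXiv:2507.22788, 2025.
\bibitem{ASW} R.~Ayoush, D.~Stolyarov and M.~Wojciechowski. Sobolev martingales. \textit{Rev. Mat. Iberoam.} 37, 2021.
\bibitem{BVS} P.~Bousquet and J.~Van Schaftingen. Hardy--Sobolev inequalities for vector fields and canceling linear differential operators. \textit{Indiana Univ. Math. J.} 63, 2014.
\bibitem{CS} G.~E.~Comi and G.~Stefani. A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up. \textit{J. Funct. Anal.} 277, 2019.
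\bibitem{Gr} L.~Grafakos. \textit{Classical Fourier Analysis}. Third edition, Springer, 2014.
\bibitem{Gu} W.~Gustin. Boxing inequalities. \textit{J. Math. Mech.} 9, 1960.
\bibitem{He} I.~W.~Herbst. Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. \textit{Comm. Math. Phys.} 53, 1977.
\bibitem{HYY} P.~Hu, D.~Yang and W.~Yuan. Endpoint Lorentz inequality for Riesz potentials with respect to general measures. arXiv:2610.23154, 2026.
\bibitem{Ko} V.~I.~Kolyada. Embeddings of fractional Sobolev spaces and estimates of Fourier transforms. \textit{Sb. Math.} 192, 2001.
\bibitem{Le} M.~Ledoux. On improved Sobolev embedding theorems. \textit{Math. Res. Lett.} 10, 2003.
\bibitem{Lieb} E.~H.~Lieb. Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \textit{Ann. of Math.} 118, 1983.
\bibitem{LL} E.~H.~Lieb and M.~Loss. \textit{Analysis}. Second edition, Amer. Math. Soc., 2001.
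\bibitem{Li} P.-L.~Lions. The concentration-compactness principle in the calculus of variations. The limit case, Part 1. \textit{Rev. Mat. Iberoam.} 1, 1985.
\bibitem{Ma} V.~Maz'ya. Estimates for differential operators of vector analysis involving $L^1$-norm. \textit{J. Eur. Math. Soc.} 12, 2010.
\bibitem{PQR} A.~de Pablo, F.~Quir\'os and A.~Ritorto. Extremals in Hardy--Littlewood--Sobolev inequalities for stable processes. arXiv:2105.06520, 2021.
\bibitem{RW} M.~Roginskaya and M.~Wojciechowski. Singularity of vector valued measures in terms of Fourier transform. \textit{J. Fourier Anal. Appl.} 12, 2006.
\bibitem{SSV} A.~Schikorra, D.~Spector and J.~Van Schaftingen. An $L^1$-type estimate for Riesz potentials. \textit{Rev. Mat. Iberoam.} 33, 2017.
\bibitem{SS} T.-T.~Shieh and D.~Spector. On a new class of fractional partial differential equations. \textit{Adv. Calc. Var.} 8, 2015.
\bibitem{Sp} D.~Spector. An optimal Sobolev embedding for $L^1$. \textit{J. Funct. Anal.} 279, 108559, 2020.
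\bibitem{Ste} G.~Stefani. Failure of the P\'olya--Szeg\H{o} inequality for the fractional gradient. arXiv:2609.31233, 2026.
\bibitem{SW} E.~M.~Stein and G.~Weiss. \textit{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.
\bibitem{St1} D.~Stolyarov. Hardy--Littlewood--Sobolev inequality for $p=1$. \textit{Sb. Math.} 213, 2022; arXiv:2010.05297.
\bibitem{St2} D.~Stolyarov. Anisotropic Bourgain--Brezis inequalities. arXiv:2608.21135, 2026.
\bibitem{VS} J.~Van Schaftingen. Limiting Sobolev inequalities for vector fields and canceling linear differential operators. \textit{J. Eur. Math. Soc.} 15, 2013.
\end{thebibliography}
\end{document}
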